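\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Ab}{\overline{A}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\ord}{ord}
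\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Non-normal affine varieties with circle and torus actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Altmann--Hausen presentation to all affine varieties, normal or not, with an effective action of any torus over any field. The polyhedral divisor is supplemented by finitely many graded curve singularities attached to points and rays of its polyhedra. We determine which data give varieties and when these varieties are isomorphic, $S_2$ or seminormal. We also determine exactly when a variety can be described by divisors on a single non-normal base. This already fails for a seminormal real threefold with a circle action.
\end{abstract}
\maketitle

\section*{Introduction}

Altmann and Hausen \cite{AH} encoded a normal affine variety with an effective torus action, over an algebraically closed field of characteristic zero, by a proper polyhedral divisor $\DD$ on a rational quotient $Y$. Langlois \cite{La} treated non-split tori in complexity one. Dubouloz and Liendo \cite[Theorems 2.7 and 2.11]{DL} classified normal real affine varieties of any dimension with an effective action of the circle $\mathbb{S}^1$. Their data are a normal semiprojective variety with real structure $(Y,\tau)$, a big and semiample $\QQ$-divisor $D$, and a real rational function $h$ with $D+\tau^*D\leq\divi(h)$. Gillard \cite{Gi1,Gi2} extended this to all tori in characteristic zero, and Mart\'inez-N\'u\~nez \cite{MN1,MN2} to all fields and to non-affine varieties.

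All these results assume normality, and they must, because the ring of sections of a polyhedral divisor is integrally closed. The only descriptions of this kind without normality that we know of concern toric varieties, that is, affine monoids \cite{RR,BLR,Ka}.

In this article we remove the normality hypothesis, for every torus, field and complexity. The additional datum is a finite set of \emph{pinches} (Definition~\ref{def:pinch}). Let $M$ be the character lattice. A vertical pinch consists of a one-dimensional local ring $R_0$, obtained by pinching $Y$ at the generic points of finitely many prime divisors $P_i$, and a periodic multiplicative family $(R_m)_{m\in M}$ of fractional ideals of $R_0$. Its slope along $P_i$ is a point of the coefficient of $\DD$ at $P_i$, called a \emph{mark}. A horizontal pinch is a similar object whose mark is a ray in the tail cone. Proposition~\ref{prop:fg} and Theorems~\ref{thm:main} and~\ref{thm:S2} give the following.

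\begin{thm*}
Let $\TT$ be a torus over a field $k$, split by a finite Galois extension $\ell$.
\begin{enumerate}[(1)]
\item For every affine $k$-variety $X$ with an effective $\TT$-action there are a proper polyhedral divisor $\DD$ on a normal semiprojective $\ell$-variety $Y$ and a finite set $\cR$ of pinches with marks in $\DD$, all compatible with the Galois action, such that
\[
X_\ell=\spec\Big(\bigoplus_m A_m\chi^m\Big),\qquad A_m=H^0(Y,\OO_Y(\DD(m)))\cap\bigcap_{R\in\cR}R_m .
\]
\item Conversely, an algebra of this form is finitely generated if and only if $H^0(Y,\OO_Y)$ is integral over $A_0$ and, for each $m$ in a finite set depending only on $\DD$, some linear system $A_{dm}$, $d>0$, is base point free. Its normalization is then given by $\DD$.
\item The variety $X$ is $S_2$ if and only if the marks can be chosen to correspond to divisors of its normalization. In that case there is a canonical choice of $\cR$. It is seminormal if and only if the pinches can be chosen to impose no infinitesimal conditions.
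\end{enumerate}
\end{thm*}

Theorem~\ref{thm:iso} describes the equivariant isomorphisms, and Corollary~\ref{cor:DPD} spells out the case of the circle. For $\cR=\emptyset$ we recover the presentations of \cite{DL,Gi2,MN1}.

Recovering a variety from its normalization is a classical idea. Pinches are graded versions of the Rosenlicht--Serre description of singular curves \cite[Chapter IV]{Se}. We also draw on the gluings of Traverso and Ferrand \cite{Tr,Fe}, on the principle that $S_2$ varieties are determined in codimension one \cite{Rei,Ko2}, and on Katth\"an's use of the associated primes of the normalization modulo the ring \cite{Ka}. The main point of (1) is that data along \emph{divisors} of $Y$ account for non-normality in \emph{every} codimension (Proposition~\ref{prop:approx}).

One might hope for a more literal extension of \cite{DL}, in which $Y$ itself becomes non-normal and the $\OO_Y(\DD(m))$ become divisorial sheaves on it. Theorem~\ref{thm:base} characterizes the varieties for which this is possible, again for all tori and fields. It has the following consequence.

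\begin{thm*}
A real affine variety of dimension at least two with an effective $\mathbb{S}^1$-action has a presentation by divisorial sheaves on a possibly non-normal base if it is a surface or if it is regular in codimension one. There is a seminormal $S_2$ real affine threefold with an effective $\mathbb{S}^1$-action which has no such presentation.
\end{thm*}

The article is organized as follows. Section~\ref{sec:basic} collects facts on graded valuations and reviews the normal case. The classification is established in Section~\ref{sec:main}. Section~\ref{sec:low} makes it explicit in complexity one, and Section~\ref{sec:high} constructs the threefold.

\section{Basic facts on graded algebras and polyhedral divisors}\label{sec:basic}

A variety is a geometrically integral separated scheme of finite type over a field. We fix a torus $\TT$ over $k$ and a finite Galois splitting field $\ell$ with group $\Gamma$. We write $M$ and $N$ for the character and cocharacter lattices of $\TT_\ell$. A \emph{$\TT$-variety} is an affine $k$-variety with an effective $\TT$-action, meaning that the scheme-theoretic kernel is trivial.

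\subsection{Torus actions as graded algebras}
By Galois descent, a $\TT$-variety $X$ amounts to the $M$-graded algebra $A=H^0(X_\ell,\OO)$ with its semilinear $\Gamma$-action. Inverting all nonzero homogeneous elements of $A$ gives a ring
\[
F=K[M]=\bigoplus_{m\in M}K\chi^m ,
\]
where $K$ is a function field over $\ell$ with a semilinear $\Gamma$-action. Its transcendence degree $c$ is the complexity. We have $\gamma(\chi^m)=h_\gamma(m)\chi^{\gamma m}$ for a \emph{cocycle} $h$, that is, a family $h_\gamma\in\Hom(M,K^*)$ with $h_{\gamma\delta}(m)=\gamma(h_\delta(m))\,h_\gamma(\delta m)$.

We write graded subspaces of $F$ as $A=\bigoplus A_m\chi^m$ with $A_m\subset K$. An \emph{order} is a finitely generated graded $\ell$-subalgebra of $F$ whose homogeneous ring of fractions is $F$. The normalization $\Ab$ of an order $A$ is an order. Our task is to describe the $\Gamma$-stable orders. Normality, seminormality and $S_2$ may be checked after the \'etale base change to $\ell$ (see \cite{GT} for seminormality).

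Associated primes of graded modules are homogeneous. For a homogeneous prime $\p$ of $A$, let $A_{(\p)}$ and $\Ab_{(\p)}$ be the localizations at the homogeneous elements of $A\setminus\p$. The ring $\kappa(\p)=A_{(\p)}/\p A_{(\p)}$ is a \emph{graded field}: its nonzero homogeneous elements are invertible. A graded field is a Laurent polynomial ring over its degree zero part, and graded modules over it are free. The primes $\p_1,\dots,\p_r$ of $\Ab$ above $\p$ are homogeneous and give the maximal homogeneous ideals of $\Ab_{(\p)}$. Hence
\begin{equation}\label{eq:semilocal}
\Ab_{(\p)}=\bigcap_i\Ab_{(\p_i)},\qquad \sqrt{\p\Ab_{(\p)}}=\bigcap_i\p_i\Ab_{(\p)} .
\end{equation}

\subsection{Marks}
A \emph{prime divisor} $P$ of $K$ is a discrete valuation $\ord_P$ of $K/\ell$ with value group $\ZZ$ whose residue field $\ell(P)$ has transcendence degree $c-1$. Its valuation ring is $\OO_P$. By \emph{approximation} we mean the weak approximation theorem for finitely many distinct prime divisors.

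A \emph{mark} is a valuation $w$ on $F$ given on homogeneous elements by
\[
w(f\chi^m)=\ord_P(f)+\langle m,v\rangle\qquad\text{or}\qquad w(f\chi^m)=\langle m,\rho\rangle ,
\]
and on other elements by the minimum over the homogeneous components. Here $v\in N_\QQ$, and $\rho\in N$ is primitive. The marks $w=(P,v)$ are \emph{vertical} and the marks $w=\rho$ are \emph{horizontal}. All of them are divisorial valuations. For a finite set $W$ of marks and $e>0$, let $B_W$, $J_W$ and $I_W(e)$ be the sets of $x\in F$ such that, for all $w\in W$,
\[
w(x)\geq0,\qquad w(x)>0,\qquad w(x)\geq e
\]
respectively. Then $I_W(e)=J_W$ for small $e$. The ring $\kappa(w)=B_w/J_w$ is a graded field with degree zero part $\ell(P)$ or $K$. If $A\subset B_w$, the \emph{center} of $w$ on $A$ is $A\cap J_w$.

We use the following consequence of the Izumi--Rees theorem \cite{Re,HS}. If $(C,\mathfrak n)$ is a local ring of a normal variety and $w$ is a divisorial valuation centered at $\mathfrak n$, then for every $n$ there is an $e$ with $\{x\in C\mid w(x)\geq e\}\subset\mathfrak n^n$.

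\begin{lem}\label{lem:marks}
Let $\p\neq0$ be a homogeneous prime of an order $A$.
\begin{enumerate}[(i)]
\item The prime $\p$ is the center of a mark.
\end{enumerate}
Let $W=\{w_1,\dots,w_r\}$, where $w_i$ is a mark with center $\p_i$ on $\Ab$.
\begin{enumerate}[(i)]\setcounter{enumi}{1}
\item If $r\geq2$, the $w_i$ are vertical and their prime divisors are pairwise distinct.
\item For every $n$ there is an $e$ with $\Ab_{(\p)}\cap I_W(e)\subset\p^n\Ab_{(\p)}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The normalized blow-up of $\p$ is covered by spectra of normal orders, and some component of its exceptional divisor dominates $V(\p)$. This component is given by a homogeneous prime of height one. Its symbolic powers are homogeneous, so its valuation is computed as a minimum over homogeneous components. The residue field of the restriction to $K$ has transcendence degree at least $c-1$. Thus the valuation is a multiple of a mark.

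(ii) Suppose that $w_1=\rho$. A nonzero homogeneous $x\in\p_1$ has a degree $m$ with $\langle m,\rho\rangle>0$. The non-leading coefficients of a homogeneous integral equation of $x$ over $A$ therefore lie in $\p$. So $\p_1\subset\p_i$ for all $i$, and $r=1$. Next suppose that $w_1=(P,v_1)$ and $w_2=(P,v_2)$. The center of $(P,(v_1+v_2)/2)$ on $\Ab$ contains $\p_1$ and $\p_2$ and lies above $\p$. This contradicts incomparability.

(iii) The ideals $\p_i^{n'}\Ab_{(\p)}$ are primary and pairwise comaximal. By \eqref{eq:semilocal}, their intersection lies in $\p^n\Ab_{(\p)}$ for large $n'$. Now apply the Izumi--Rees theorem to the local rings $\Ab_{\p_i}$.
\end{proof}

\subsection{The case of normal varieties}
Let $Y$ be a normal $\ell$-variety with function field $K$ which is semiprojective, that is, projective over an affine variety. Let $\sigma\subset N_\QQ$ be a pointed polyhedral cone with dual cone $\omega$. A \emph{polyhedral divisor} is a sum $\DD=\sum\Delta_P\otimes P$ over the prime divisors of $Y$, where the $\Delta_P\subset N_\QQ$ are nonempty polyhedra with tail cone $\sigma$, almost all equal to $\sigma$. For $m\in\omega$ put $\DD(m)=\sum\min\langle m,\Delta_P\rangle P$, and let
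\[
A(\DD)=\bigoplus_{m\in\omega\cap M}H^0(Y,\OO_Y(\DD(m)))\chi^m\subset F .
\]
The divisor $\DD$ is \emph{proper} if every $\DD(m)$ is $\QQ$-Cartier and semiample, and is big for $m$ in the interior of $\omega$. As in \cite{AH}, big means that some multiple has a nonzero section with affine non-vanishing locus. Pulling $\DD$ back by a projective birational morphism of normal varieties does not change $A(\DD)$.

A mark \emph{lies in $\DD$} if it is $(P,v)$ with $P\subset Y$ and $v\in\Delta_P$, or $\rho$ with $\rho\in\sigma$. Such a mark is nonnegative on $A(\DD)$. A \emph{test set} is a finite set $G\subset\omega\cap M$ such that $\omega$ is covered by cones generated by subsets of $G$, on each of which $m\mapsto\DD(m)$ is linear. A graded subalgebra $A\subset A(\DD)$ is \emph{free at $m$} if, for some $d>0$, the divisor $\DD(dm)$ is Cartier and $A_{dm}$ generates $\OO_Y(\DD(dm))$.

\begin{lem}\label{lem:integral}
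Assume that all $\DD(m)$ are $\QQ$-Cartier and semiample, and let $G$ be a test set. Then $A(\DD)$ is integral over a graded $\ell$-subalgebra $A$ if and only if $H^0(Y,\OO_Y)$ is integral over $A_0$ and $A$ is free at every $m\in G$.
\end{lem}

\begin{proof}
Assume the two conditions. Taking products of sections shows that $A$ is free at every $m\in\omega\cap M$. Let $s_0,\dots,s_n\in A_{dm}$ generate $L=\OO_Y(\DD(dm))$. They define a proper morphism from $Y$ to projective space over $H^0(Y,\OO_Y)$. Hence $\bigoplus_{j\geq0}H^0(Y,L^j)$ is finite over $H^0(Y,\OO_Y)[s_0,\dots,s_n]$. So every homogeneous element of $A(\DD)$ has a power which is integral over $A$.

Conversely, assume that $A(\DD)$ is integral over $A$. The first condition is clear. Choose $d$ such that $L=\OO_Y(\DD(dm))$ is globally generated and $\DD(dm)$ is Cartier. A section $s$ of $L$ satisfies an equation $s^n+a_1s^{n-1}+\dots+a_n=0$ with $a_j\in A_{jdm}$. Wherever $s$ does not vanish, some $a_j$ does not vanish. We conclude by quasi-compactness, after raising finitely many sections to a common degree.
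\end{proof}

The next statement is essentially the theorem of Altmann and Hausen \cite{AH}, in the generality reached in \cite{MN1}. We include a short proof of the form we need.

\begin{prop}\label{prop:normal}
\begin{enumerate}[(1)]
\item If $\DD$ is proper, then $A(\DD)$ is a normal order with weight cone $\omega$, and
\begin{equation}\label{eq:recover}
\ord_P\DD(m)=-\min\{\ord_P(f)/d\mid d>0,\ 0\neq f\in A(\DD)_{dm}\}.
\end{equation}
\item Let $C$ be a $\Gamma$-stable normal order and $W$ a finite set of marks which are nonnegative on $C$. There are a normal semiprojective $k$-variety $Z$ with function field $K^\Gamma$ and a proper polyhedral divisor $\DD$ on $Y=Z_\ell$ such that $C=A(\DD)$ and $W$ lies in $\DD$. Moreover,
\begin{equation}\label{eq:galois}
\gamma\omega=\omega\quad\text{and}\quad\gamma\DD(m)=\DD(\gamma m)+\divi h_\gamma(m)\qquad(\gamma\in\Gamma,\ m\in\omega\cap M).
\end{equation}
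\end{enumerate}
\end{prop}

\begin{proof}
(1) Semiampleness gives the weight cone and \eqref{eq:recover}. The ring $A(\DD)$ is normal, since it is the intersection of the $B_w$ for $w$ in $\DD$. Inverting a homogeneous section $s$ with affine non-vanishing locus $Y_s$ gives a ring containing every $H^0(Y_s,\OO_Y(\DD(m)))\chi^m$. So the homogeneous ring of fractions is $F$. Hence $A(\DD)$ contains an order satisfying the conditions of Lemma~\ref{lem:integral}, and it is the normalization of that order.

(2) Let $f_j\chi^{m_j}$ be nonzero generators of $C$, and let $\omega$ be the cone spanned by the $m_j$. For a prime divisor $P$ of $K$ which is nonnegative on $C_0$, put
\[
\Delta_P=\{v\in N_\QQ\mid \ord_P(f_j)+\langle m_j,v\rangle\geq0\text{ for all }j\}.
\]
For $m\in\omega$ let $\Theta_m=\{(a_j)\geq0\mid\sum a_jm_j=m\}$. By linear programming duality, $\Delta_P$ is nonempty and $-\min\langle m,\Delta_P\rangle$ is the minimum of $\sum a_j\ord_P(f_j)$ over the vertices of $\Theta_m$. The normal cones of $\Delta_P$ are spanned by some of the $m_j$. So one finite set $G$ serves as a test set for all $P$. After scaling $G$, the $\Theta_m$ with $m\in G$ have integral vertices, and then $-\min\langle m,\Delta_P\rangle=\min\ord_P(C_m)$ for $m\in G$.

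Choose a finite $\Gamma$-stable family of $K$-points of projective spaces which includes the points given by:
\begin{itemize}
\item generators of the $C_0$-module $C_m$, for each $m\in G$;
\item $1$ and generators of the field $K$;
\item $1$ and a lift of a transcendence basis of $\ell(P)$, for each $P$ occurring in $W$.
\end{itemize}
Let $Y$ be the normalization of the closure of the image of $\spec K$ in the product of $\spec C_0$ with these projective spaces. It is semiprojective and carries a semilinear $\Gamma$-action, so it descends to $k$. The $P$ occurring in $W$ are divisors on $Y$. Put $\DD=\sum_{P\subset Y}\Delta_P\otimes P$. Then $W$ lies in $\DD$ and $C\subset A(\DD)$. For $m\in G$, the divisor $\DD(m)$ is Cartier and $C_m$ generates its sheaf. Lemma~\ref{lem:integral} and the normality of $C$ give $C=A(\DD)$.

Let $m$ be interior to $\omega$. Write generators of $K$ as $a_i/b$ with $a_i,b\in C_{m'}$. For suitable $d,n>0$ there is a nonzero $g\in C_{n(dm-m')}$, and $a_i/b=a_ib^{n-1}g/(b^ng)$. Hence a base point free multiple of $\DD(m)$ defines a birational morphism onto a closed subvariety of a projective space over $C_0$. So $\DD(m)$ is big. Finally, \eqref{eq:galois} follows from \eqref{eq:recover} and the $\Gamma$-stability of $C$.
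\end{proof}

\section{Altmann--Hausen presentation of a non-normal variety}\label{sec:main}

\subsection{Pinches}
For a graded $\ell$-subalgebra $R\subset F$, let $M_R\subset M$ be the group of degrees of its homogeneous units. If $u\chi^{m'}$ is a unit, then $R_{m+m'}=uR_m$ for all $m$.

\begin{defn}\label{def:pinch}
A \emph{pinch} is a graded $\ell$-subalgebra $R\subset F$ of one of the following two kinds.
\begin{enumerate}
\item[(V)] The ring $R_0$ is local with fraction field $K$. It is contained in $\OO_{P_1}\cap\dots\cap\OO_{P_r}$ for distinct prime divisors $P_1,\dots,P_r$ of $K$, $r\geq1$, and this intersection is finite over $R_0$. Every $R_m$ is a nonzero finitely generated $R_0$-module, and $M_R$ has finite index in $M$.

The marks of $R$ are the $(P_i,v_i)$, where $v_i$ is determined by $\langle m,v_i\rangle=-\ord_{P_i}(u)$ for all units $u\chi^m$ of $R$.
\item[(H)] The ring $R_0$ is a subfield of finite index in $K$. For some primitive $\rho\in N$ we have $R_m=0$ if $\langle m,\rho\rangle<0$ and $R_m=K$ if $\langle m,\rho\rangle$ is large, and $M_R$ has finite index in $M\cap\rho^\perp$.

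The only mark of $R$ is $\rho$.
\end{enumerate}
We call these pinches vertical and horizontal, and write $W(R)$ for the set of marks. The pinch $R$ is \emph{simple} if $J_{W(R)}\subset R$.
\end{defn}

By periodicity, a pinch is determined by finitely many of the $R_m$ and finitely many units.

\begin{lem}\label{lem:pinch}
Let $R$ be a pinch and $W=W(R)$. Then $I_W(e)\subset R\subset B_W$ for large $e$. A homogeneous element of $R$ is either a unit, with value $0$ at every $w\in W$, or an element of $J_W$.
\end{lem}

\begin{proof}
Let $R$ be vertical and let $x\in R$ be nonzero and homogeneous. Some power $x^d$ is the product of a homogeneous unit and an element $a\in R_0$. The value of $x$ at $(P_i,v_i)$ is $\ord_{P_i}(a)/d\geq0$, and it vanishes exactly when $a$ is a unit of $R_0$. The conductor of $R_0$ is nonzero, so each $R_m$ contains all functions of large order along the $P_i$. Periodicity then gives $I_W(e)\subset R$ for large $e$. For horizontal $R$ the inclusions hold by definition, and the same argument with powers applies to elements of value $0$.
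\end{proof}

In particular, a simple pinch is the preimage in $B_W$ of a graded subfield of $\prod_{w\in W}\kappa(w)$.

The next proposition is the key step. It shows that pinches approximate the graded local rings of an order, in any codimension and to any precision.

\begin{prop}\label{prop:approx}
Let $A$, $\p$ and $W$ be as in Lemma~\ref{lem:marks}, and let $e>0$. There is a pinch $R$ with $W(R)=W$ which contains $A_{(\p)}$ and $I_W(e)$ and satisfies
\[
R\cap\Ab_{(\p)}=A_{(\p)}+\big(I_W(e)\cap\Ab_{(\p)}\big).
\]
\end{prop}

\begin{proof}
Write $C=A_{(\p)}$, $\overline C=\Ab_{(\p)}$, $\kappa=\kappa(\p)$, $B=B_W$ and $I=I_W(e)$. Then $\overline C\subset B$, and $I$ contains a power of $\p$. By Lemma~\ref{lem:marks}(ii), either $W=\{\rho\}$, or $W$ consists of marks $(P_i,v_i)$ with distinct $P_i$. In the first case $M_B=M\cap\rho^\perp$. In the second case $M_B$ has finite index in $M$, by approximation.

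\emph{Step 1: parameters.} Choose homogeneous units of $B$ whose degrees form a basis of $(M_B/M_C)\otimes\QQ$. Choose also elements of $B_0$ whose residues form a transcendence basis of $\kappa(w)_0$ over $\kappa_0$ for every $w\in W$. This is possible by approximation, because the fields $\kappa(w)_0$ have the same transcendence degree. Call all these elements $t_1,\dots,t_s$. They are units of $B$. Their residues in each $\kappa(w)$ are algebraically independent over $\kappa$. Indeed, a homogeneous relation can involve only one monomial in the first group of elements, so it reduces to a relation over $\kappa_0$ in the second group.

Let $T_j$ be a variable of the same degree as $t_j$. For $q\geq1$, let $\Lambda_q$ be the localization of $C[T_1^q,\dots,T_s^q]$ at the homogeneous elements which are nonzero modulo $\p$. It is flat over $C$, and $\Lambda_q/\p\Lambda_q$ is a graded field. By algebraic independence, $T_j\mapsto t_j$ sends the inverted elements to units of $B$. We obtain compatible graded homomorphisms $\varphi\colon\Lambda_q\to B$. Put
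\[
R=\varphi(\Lambda_q)+I .
\]

\emph{Step 2: $R$ is a pinch.} The group $M_R$ contains $M_C$ and the degrees of the $t_j^q$, so it has finite index in $M_B$. The set $1+I_0$ is a group under multiplication. It follows that $R_0$ is local with maximal ideal $R_0\cap J_W$. Each $\kappa(w)_0$ is finite over its residue field. In the horizontal case $R_0\cap J_W=0$, and (H) holds. In the vertical case each $B_m/I_m$ has finite length over $R_0$. Hence $B_0=\bigcap\OO_{P_i}$ is finite over $R_0$. Since $I_m\subset R_m\subset B_m$ and $I_m$ is a nonzero fractional ideal of $B_0$, condition (V) holds. In both cases $W(R)=W$, because units of $R$ are units of $B$.

\emph{Step 3: the choice of $q$.} Let $E=\overline C/(I\cap\overline C)\subset B/I$. This is a finite $C$-module killed by a power of $\p$. We claim that
\[
\mu\colon E\otimes_C\Lambda_q\longrightarrow B/I,\qquad x\otimes a\mapsto x\varphi(a),
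\]
is injective for large $q$. A nonzero kernel would contain a nonzero element killed by $\p$. By flatness, it therefore suffices to prove injectivity on $(0:_E\p)\otimes_\kappa\Lambda_q/\p\Lambda_q$.

Let $x_1,\dots,x_n$ be a homogeneous $\kappa$-basis of $(0:_E\p)$. These elements lie in $(0:_{B/I}\p)$, which is free over the graded field $\Lambda_1/\p\Lambda_1$. Choose a homogeneous basis of that module in which all coordinates of the $x_i$ lie in $\kappa[T_1,\dots,T_s]$. Let $q$ exceed the degrees of these coordinates in each variable. After clearing denominators, a relation over $\Lambda_q/\p\Lambda_q$ reads
\[
\sum_{\alpha}T^{q\alpha}\Big(\sum_i a_{i,\alpha}x_i\Big)=0,\qquad a_{i,\alpha}\in\kappa .
\]
In each coordinate, different multi-indices $\alpha$ contribute disjoint sets of monomials. So every inner sum vanishes, and all $a_{i,\alpha}$ are zero. This proves the claim.

\emph{Step 4: conclusion.} Let $x\in R\cap\overline C$ be homogeneous, say $x\equiv\varphi(a)$ modulo $I$. By the claim, $x\otimes1=1\otimes a$. Let $x'$ be the class of $x$ in $E'=\overline C/(C+(I\cap\overline C))$. Then $x'\otimes1=0$ in $E'\otimes_C\Lambda_q$, so $Cx'\otimes_C\Lambda_q=0$ by flatness. If $x'$ were nonzero, its annihilator would lie in $\p C$, and this module would surject onto $\Lambda_q/\p\Lambda_q\neq0$. Hence $x'=0$. The opposite inclusion is clear.
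\end{proof}

\subsection{Proper pinched polyhedral divisors}

\begin{defn}
A \emph{pinched polyhedral divisor} on $Y$ is a pair $(\DD,\cR)$, where $\DD$ is a proper polyhedral divisor and $\cR$ is a finite set of pinches whose marks lie in $\DD$. Its algebra is
\[
A(\DD,\cR)=A(\DD)\cap\bigcap_{R\in\cR}R .
\]
The pair is \emph{proper} if $H^0(Y,\OO_Y)$ is integral over $A(\DD,\cR)_0$ and $A(\DD,\cR)$ is free at every element of a test set for $\DD$.
\end{defn}

By Lemma~\ref{lem:integral}, the choice of test set is irrelevant. Gluing often produces non-Noetherian rings (see \cite{Ko1}), and properness is exactly the condition which prevents this.

\begin{prop}\label{prop:fg}
For $A=A(\DD,\cR)$ the following are equivalent:
\begin{enumerate}[(a)]
\item $(\DD,\cR)$ is proper;
\item $A$ is an order with normalization $A(\DD)$;
\item $A$ is Noetherian.
\end{enumerate}
\end{prop}

\begin{proof}
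Each mark has a nonzero center on $A(\DD)$. By Lemma~\ref{lem:pinch}, $A$ contains a power of the product of the centers of the marks of $\cR$. So $xA(\DD)\subset A$ for some homogeneous $x\neq0$, and $A$ has homogeneous ring of fractions $F$. If (a) holds, then $A(\DD)$ is integral over $A$ by Lemma~\ref{lem:integral}, and the Artin--Tate lemma gives (b). Clearly (b) implies (c). If (c) holds, then $A(\DD)\simeq xA(\DD)$ is a finite $A$-module, and Lemma~\ref{lem:integral} gives (a).
\end{proof}

Let $(\DD,\cR)$ be proper, and put $A=A(\DD,\cR)$ and $\Ab=A(\DD)$. By Lemma~\ref{lem:pinch}, the marks of a pinch $R\in\cR$ have a common center $\p_R\neq0$ on $A$. A nonzero homogeneous $x\in A$ is a unit of $R$ if $x\notin\p_R$, and satisfies $R[1/x]=F$ if $x\in\p_R$. As localization commutes with finite intersections, we obtain
\begin{equation}\label{eq:local}
A_{(\p)}=\Ab_{(\p)}\cap\bigcap_{\p_R\subset\p}R
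\end{equation}
for every homogeneous prime $\p$. Moreover, $\Ab/A$ embeds in $\bigoplus_R B_{W(R)}/R$. The ideal $\p_R$ acts nilpotently on the summand of $R$, and homogeneous elements outside $\p_R$ act invertibly on it. Hence
\begin{equation}\label{eq:ass}
\Ass_A(\Ab/A)\subset\{\p_R\mid R\in\cR\}.
\end{equation}
Let $\Sigma(R)$ be the set of centers on $\Ab$ of the marks of $R$. We call $\cR$ \emph{minimal} if \eqref{eq:ass} is an equality and each $\Sigma(R)$ consists of all the primes above $\p_R$.

\subsection{Presentations and isomorphisms}
An \emph{AH-datum} for $\TT$ is a quadruple $(Z,\DD,\cR,h)$ with the following properties. The $k$-variety $Z$ is normal and semiprojective, $(\DD,\cR)$ is a proper pinched polyhedral divisor on $Y=Z_\ell$, and $h$ is a cocycle satisfying \eqref{eq:galois}. Finally, the action of $\Gamma$ on $F$ defined by $h$ permutes $\cR$. The datum is \emph{minimal} if $\cR$ is.

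\begin{thm}\label{thm:main}
Let $\TT$ be a torus over a field $k$.
\begin{enumerate}[(1)]
\item For every AH-datum, $X(Z,\DD,\cR,h)=\spec\big(A(\DD,\cR)^\Gamma\big)$ is a $\TT$-variety of dimension $\dim Z+\dim\TT$. Its normalization is $X(Z,\DD,\emptyset,h)$.
\item Every $\TT$-variety is equivariantly isomorphic to $X(Z,\DD,\cR,h)$ for a minimal AH-datum.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Proposition~\ref{prop:fg}, $A(\DD,\cR)$ is an order with normalization $A(\DD)$. Both rings are $\Gamma$-stable. They are geometrically integral because $F$ is. Galois descent gives the assertion.

(2) Let $A$ be the $\Gamma$-stable order of the given variety. The set $\Ass_A(\Ab/A)$ consists of finitely many nonzero homogeneous primes. For such a prime $\p$, put $Q=\Ab_{(\p)}/A_{(\p)}$. By the Artin--Rees lemma, $(0:_Q\p)\cap\p^nQ=0$ for some $n$. Choose any set $W$ of marks as in Lemma~\ref{lem:marks}, and choose $e$ as in part (iii) of that lemma. Let $R^\p$ be the pinch given by Proposition~\ref{prop:approx}. The image of $R^\p\cap\Ab_{(\p)}$ in $Q$ lies in $\p^nQ$. Therefore
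\begin{equation}\label{eq:socle}
x\in R^\p\cap\Ab_{(\p)}\ \text{ and }\ \p x\subset A_{(\p)}\quad\Longrightarrow\quad x\in A_{(\p)} .
\end{equation}
Let $\cR$ be the set of all conjugates of the $R^\p$, and let $A'=\Ab\cap\bigcap_{R\in\cR}R$. Then $A\subset A'$. If the inclusion were strict, some element of $A'/A$ would have a prime annihilator $\p\in\Ass_A(\Ab/A)$. This element remains nonzero after localization at $\p$, contrary to \eqref{eq:socle}. Hence $A=A'$.

Now apply Proposition~\ref{prop:normal}(2) to $\Ab$ and the marks of $\cR$. We get $Z$ and $\DD$ with $A=A(\DD,\cR)$. The pair $(\DD,\cR)$ is proper by Proposition~\ref{prop:fg}, and it is minimal by construction.
\end{proof}

Different pinches can give the same variety (Example~\ref{ex:plane}). To compare them, write $R'\preceq R$ if some member of $\Sigma(R')$ is contained in some member of $\Sigma(R)$. The \emph{trace} of $R\in\cR$ is
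\[
R^\flat=\bigcap_{\q\in\Sigma(R)}\Ab_{(\q)}\ \cap\bigcap_{R'\in\cR,\ R'\preceq R}R' .
\]
It depends only on the data near the centers of the marks of $R$.

\begin{thm}\label{thm:iso}
For $i=1,2$, let $X_i$ be given by a minimal AH-datum $(Z_i,\DD_i,\cR_i,h_i)$, with $Y_i=(Z_i)_\ell$ and $K_i=\ell(Y_i)$. The equivariant isomorphisms $X_1\to X_2$ correspond bijectively to the pairs $(\psi,f)$, where $\psi\colon Z_1\dashrightarrow Z_2$ is birational and $f\in\Hom(M,K_1^*)$, which satisfy the following conditions.
\begin{enumerate}[(a)]
\item The normalized graph of $\psi_\ell$ is projective over $Y_1$ and $Y_2$, the tail cones agree, and $\psi^*\DD_2(m)=\DD_1(m)+\divi f(m)$ on this graph for all $m\in\omega\cap M$.
\item We have $f(\gamma m)\,\psi^*h_{2,\gamma}(m)=\gamma(f(m))\,h_{1,\gamma}(m)$ for all $\gamma$ and $m$.
\item The map $\Phi\colon g\chi^m\mapsto f(m)\psi^*(g)\chi^m$ sends the set of traces of $\cR_2$ onto that of $\cR_1$.
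\end{enumerate}
\end{thm}

\begin{proof}
Let $\cR$ be minimal. By going up, $R'\preceq R$ holds if and only if $\p_{R'}\subset\p_R$. So \eqref{eq:semilocal} and \eqref{eq:local} give $R^\flat=A_{(\p_R)}$. Thus the set of traces is $\{A_{(\p)}\mid\p\in\Ass_A(\Ab/A)\}$, which depends only on $A$. Also $A=\Ab\cap\bigcap R^\flat$, since $A\subset R^\flat\subset R$.

The $\Gamma$-equivariant graded $\ell$-algebra isomorphisms $K_2[M]\to K_1[M]$ are the maps $\Phi$ given by pairs satisfying (b). Condition (a) implies $\Phi(A(\DD_2))=A(\DD_1)$. Conversely, if this equality holds, then $\psi_\ell$ is a birational map between varieties which are projective over the same affine base, and (a) follows from \eqref{eq:recover} on its graph. Given (a), the first paragraph shows that (c) is equivalent to $\Phi(A(\DD_2,\cR_2))=A(\DD_1,\cR_1)$.
\end{proof}

Call a mark \emph{visible} if its center on $A(\DD)$ has height one. The Krull domain $A(\DD)$ is cut out in $F$ by the marks given by the vertices of the $\Delta_P$ and the extremal rays of $\sigma$. A defining family of a Krull domain contains all its essential valuations, so every visible mark is among these.

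\begin{thm}\label{thm:S2}
\begin{enumerate}[(1)]
\item Fix an AH-datum $(Z,\DD,\emptyset,h)$ with variety $\overline X$. Consider the AH-data $(Z,\DD,\cR,h)$ whose pinches are non-normal rings with pairwise disjoint sets of marks, all of them visible. These data correspond bijectively to the $S_2$ $\TT$-varieties $X$ with normalization map $\overline X\to X$, up to isomorphism under $\overline X$. They are minimal, and $R^\flat=R$ for all $R\in\cR$.
\item A $\TT$-variety is seminormal if and only if it has an AH-datum whose pinches are simple. If it is also $S_2$, the datum in (1) has this property.
\end{enumerate}
\end{thm}

\begin{proof}
(1) At a prime $\p$ of height at least two, the $A$-module $\Ab$ has depth at least two. So $A$ has depth at least two there if and only if $\p\notin\Ass_A(\Ab/A)$. Thus $A$ is $S_2$ exactly when all these associated primes have height one.

If $\p$ is homogeneous of height one, the set $W$ of marks centered above $\p$ is unique and $B_W=\Ab_{(\p)}$. A power of $\p$ kills $\Ab_{(\p)}/A_{(\p)}$, so \eqref{eq:socle} forces $R^\p=A_{(\p)}$. For an $S_2$ order, the proof of Theorem~\ref{thm:main} therefore produces
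\begin{equation}\label{eq:canonical}
\cR=\{A_{(\p)}\mid\p\in\Ass_A(\Ab/A)\},
\end{equation}
which has the required form.

Conversely, let $\cR$ have this form and let $A=A(\DD,\cR)$. Then $A$ is $S_2$ by \eqref{eq:ass}. Let $R\in\cR$ and $\p=\p_R$, and let $W\supset W(R)$ be the set of marks centered above $\p$. Suppose that $W\neq W(R)$. By Lemma~\ref{lem:marks}(ii) and approximation, some $x\in K$ is close to $1$ at $W(R)$ and close to $0$ at the other marks of $W$. By Lemma~\ref{lem:pinch}, disjointness and \eqref{eq:local}, we have $x\in A_{(\p)}$. This is impossible, because all marks in $W$ have the same center on $A_{(\p)}$. So $W=W(R)$, and \eqref{eq:local} gives $A_{(\p)}=R$. As $R$ is not normal, $\p$ is associated to $\Ab/A$. Hence $\cR$ is given by \eqref{eq:canonical}. This proves all the assertions.

(2) Let $R$ be simple with marks $W$, and let $x\in B_W$ satisfy $x^2,x^3\in R$. The ring $R/J_W$ is a graded field, hence a normal domain. The reduced ring $B_W/J_W$ is free over it. If the class $\bar x$ is nonzero, the fraction $y=\bar x^3/\bar x^2$ satisfies $y^2=\bar x^2$, so it lies in $R/J_W$. Then $\bar x^2(\bar x-y)=0$ gives $\bar x=y$. Thus $x\in R$. It follows that $A(\DD,\cR)$ is seminormal when all pinches are simple.

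Conversely, let $A$ be seminormal. In the proof of Theorem~\ref{thm:main}, take instead $e$ so small that $I_W(e)=J_W$. Then $R^\p$ is simple, and it suffices to check \eqref{eq:socle}. By Proposition~\ref{prop:approx} we may assume that $x\in J_W\cap\Ab_{(\p)}$, which is the radical of $\p\Ab_{(\p)}$. The ring $C=A_{(\p)}[x]$ is finite over $A_{(\p)}$, and $\p x\subset A_{(\p)}$. So $\p^sC\subset A_{(\p)}$ for some $s$. By lying over, $x$ belongs to the radical of $\p C$. Hence $x^n\in A_{(\p)}$ for all large $n$, and seminormality gives $x\in A_{(\p)}$. In the $S_2$ case, \eqref{eq:socle} again forces $R^\p=A_{(\p)}$.
\end{proof}

\subsection{Pinched real DPD presentations}
Let $k=\RR$, $\ell=\CC$ and $\TT=\mathbb{S}^1$. Complex conjugation $\tau$ acts on $M=\ZZ$ by $-1$. Hence $\sigma=0$, and there are no horizontal pinches. A cocycle is a $\tau$-invariant function $h=h_\tau(1)$, and \eqref{eq:galois} says that $\DD(-1)=\tau^*D-\divi(h)$, where $D=\DD(1)$. As in \cite[\S2.3]{DL}, the pairs $(\DD,h)$ correspond to the Dolgachev--Pinkham--Demazure (DPD) pairs $(D,h)$ in (2) below. The two elements of the test set $\{1,-1\}$ are conjugate, so Theorem~\ref{thm:main} takes the following form.

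\begin{cor}\label{cor:DPD}
The real affine varieties with an effective $\mathbb{S}^1$-action are exactly those given by the following data:
\begin{enumerate}[(1)]
\item a normal semiprojective complex variety with real structure $(Y,\tau)$;
\item a big and semiample $\QQ$-Cartier divisor $D$ and a nonzero $\tau$-invariant rational function $h$ with $D+\tau^*D\leq\divi(h)$;
\item a finite set $\cR$ of vertical pinches, stable under the involution $(\tau R)_{-m}=h^m\tau^*R_m$, whose marks $(P,v)$ satisfy $\ord_PD\leq v\leq\ord_P(\divi(h)-\tau^*D)$.
\end{enumerate}
These data are subject to two conditions on the spaces $A_m=H^0(Y,\OO_Y(mD))\cap\bigcap_RR_m$, $m\geq0$. The ring $H^0(Y,\OO_Y)$ is integral over $A_0$, and $A_d$ generates $\OO_Y(dD)$ for some $d>0$ with $dD$ Cartier.
\end{cor}

\subsection{Presentations on a non-normal base}
We now ask when the pinches can be absorbed into the base variety. Let $X$ be a $\TT$-variety with order $A$ and complexity $c\geq1$.

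\begin{defn}
A \emph{divisorial presentation} of $X$ consists of a semiprojective $k$-variety $Z'$ with function field $K^\Gamma$, not necessarily normal, and a $\Gamma$-stable graded quasi-coherent algebra $\cA\subset F$ of finite type on $Y'=Z'_\ell$. We require that $\cA_0=\OO_{Y'}$, that $H^0(Y',\cA)=A$, and that the $\cA_m$ be divisorial. The last condition means that, for $U\subset Y'$ open and nonempty, $\cA(U)$ is the intersection of the stalks $\cA_y$ at the points $y\in U$ of codimension one.
\end{defn}

The nonzero $\cA_m$ are thus generalized divisors in the sense of \cite{Ha}. For normal $X$ one can take $\cA_m=\OO_Y(\DD(m))$, $m\in\omega\cap M$.

For a homogeneous prime $\p$ of $A$, let $\Omega_\p=(A_{(\p)})_0$. Let $c(\p)$ be the transcendence degree of its residue field $\kappa(\p)_0$. The ring $\Omega_\p$ is essentially of finite type. Indeed, it is a local ring of $A[1/x]_0$, where $x$ is the product of those members of a finite set of homogeneous generators of $A$ which are not in $\p$.

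Call $\p\in\Ass_A(\Ab/A)$ \emph{rigid} if $c(\p)=c$, or if $c(\p)=c-1$ and $\Omega_\p$ is not a field. Then $K$ is finite over the fraction field of $\Omega_\p$, and $\Omega_\p$ has dimension $0$ or $1$ respectively. So the nontrivial valuation rings of $K$ containing $\Omega_\p$ form a finite set $\Pi_\p$ of prime divisors, all dominating $\Omega_\p$. Put
\[
\Omega=K\cap\bigcap_{\p\text{ rigid}}\Omega_\p .
\]

\begin{thm}\label{thm:base}
The $\TT$-variety $X$ has a divisorial presentation if and only if $\Omega$ has fraction field $K$ and, for every rigid $\p$, the field $\kappa(\p)_0$ is algebraic over the image of $\Omega$.
\end{thm}

We first show that the marks above the other associated primes can be moved.

\begin{lem}\label{lem:move}
Let $\p\in\Ass_A(\Ab/A)$ be non-rigid, let $\q$ be a prime of $\Ab$ above $\p$, and let $\Pi$ be a finite set of prime divisors of $K$. There is a mark $(P,v)$ with center $\q$ such that $P\notin\Pi$ and $P$ has trivial stabilizer in $\Gamma$.
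\end{lem}

\begin{proof}
We first find a mark $w$ with center $\q$ such that $\kappa(w)_0$ is transcendental over $\kappa(\q)_0$. If $c(\p)\leq c-2$, any mark with center $\q$ will do. Otherwise $c(\p)=c-1$ and $\Omega_\p$ is a field. Then no nontrivial nonnegative combination of the degrees of the generators of $A$ lying in $\p$ belongs to the span of the degrees of the other generators. By convex separation, some $\rho$ is positive on the former degrees and zero on the latter. This horizontal mark has center $\p$ on $A$, hence center $\q$ on $\Ab$ by Lemma~\ref{lem:marks}(ii), and $\kappa(\rho)_0=K$.

Since $K/K^\Gamma$ is finite, some $z\in K^\Gamma\cap B_w$ has transcendental residue over $\kappa(\q)_0$. The image of the order $\Ab[z]$ in $\kappa(w)$ is then a polynomial ring $(\Ab/\q)[t]$. Let $\phi\in\ell[t]$ be non-constant. A minimal prime over $\phi$ in this ring is homogeneous and contracts to zero in $\Ab/\q$. Apply Lemma~\ref{lem:marks}(i) to its preimage in $\Ab[z]$. We obtain a mark with center $\q$ on $\Ab$ which is positive on $\phi(z)$. It is therefore a vertical mark $(P,v)$ with $\ord_P\phi(z)>0$.

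Write $\ell=k(\theta)$ with $\theta\neq0$. Take $\phi=\theta+\phi_0$, where $\phi_0\in k[t]$ is non-constant and vanishes at those residues of $z$ along members of $\Pi$ which are defined and algebraic over $k$. Then $\phi(z)$ vanishes along no member of $\Pi$, so $P\notin\Pi$. For $\gamma\neq1$ the difference $\gamma(\phi(z))-\phi(z)=\gamma\theta-\theta$ is a nonzero constant, so $\gamma P\neq P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:base}]
\emph{Necessity.} Let $(Y',\cA)$ be a divisorial presentation, let $\p$ be rigid, and let $S$ be the set of homogeneous elements of $A\setminus\p$. We have $A=\bigcap_y\cA_y$, where $y$ runs over the points of codimension one. An element of one $\cA_y$ lies in all but finitely many of them, so this intersection commutes with localization. Hence
\[
\Omega_\p=\bigcap_y(S^{-1}\cA_y)_0 .
\]
The term indexed by $y$ contains $\OO_{Y',y}$ and $\Omega_\p$. If it is not $K$, it lies in a nontrivial valuation ring, and then $y$ is the center of a member of $\Pi_\p$. Let $\Xi$ be the finite set of points $y$ arising in this way for the various rigid $\p$. Then $\Omega$ contains the semilocal ring of $Y'$ at $\Xi$, which is $K$ if $\Xi$ is empty. In particular, $\Omega$ has fraction field $K$. This settles the primes with $c(\p)=c$. If $c(\p)=c-1$, then $\Omega_\p\neq K$, so some $P\in\Pi_\p$ has its center $y$ in $\Xi$. The image of $\Omega$ in $\kappa(\p)_0\subset\ell(P)$ contains the residue field of $y$, which has transcendence degree $c-1$.

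\emph{Sufficiency, Step 1: the pinches.} Let $\Pi_0$ be the union of the $\Pi_\p$ for rigid $\p$. Construct $\cR$ as in the proof of Theorem~\ref{thm:main}, choosing the marks above non-rigid primes one at a time by Lemma~\ref{lem:move}. We can arrange that the pinches $\gamma R^\p$, for $\gamma\in\Gamma$ and non-rigid $\p$, are vertical, and that their sets of prime divisors are disjoint from each other and from $\Pi_0$. Let $\Pi$ be the union of $\Pi_0$ and these sets. Let $\Omega'$ be the intersection of $\Omega$ with the degree zero parts of these pinches. Then $\Omega'$ is $\Gamma$-stable, and $A_0\subset\Omega'\subset R_0$ for all $R\in\cR$. A horizontal pinch $R\in\cR$ comes from a rigid prime with $c(\p)=c$. For such a prime the hypothesis gives $\Omega_\p=K$, and so $R_0=K$.

\emph{Step 2: the ring $B=K\cap\bigcap_{P\in\Pi}\OO_P$ is finite over $\Omega'$.} If $\Pi$ is empty, both rings equal $K$. Otherwise, each of the rings intersected to form $\Omega'$ contains all functions of large order along its own set of prime divisors. For $\Omega$ this holds because every $\Omega_\p$ has fraction field $K$ and finite normalization. So $\Omega'$ contains a nonzero ideal $\mathfrak a$ of $B$. By approximation and the hypothesis, the image of $\Omega'$ in $\ell(P)$ has transcendence degree $c-1$ for every $P\in\Pi$. Hence there is no strict inclusion among the kernels $\mathfrak n_P$ of the maps $\Omega'\to\ell(P)$. An element of $\Omega'$ outside all $\mathfrak n_P$ is a unit in each of the local rings whose intersection is $\Omega'$. By prime avoidance, the $\mathfrak n_P$ are the maximal ideals of $\Omega'$. Thus each $\ell(P)$ is finite over the field $\Omega'/\mathfrak n_P$. So $B/\mathfrak a$ has finite length over $\Omega'$, and $B$ is finite over $\Omega'$.

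\emph{Step 3: the base.} Write $A=A(\DD,\cR)$ on a normal variety $Y$. Each $P\in\Pi$ has a center on $Y$. Any finite subset of $Y$ lies in the non-vanishing locus of a section of some power of an ample line bundle. So there are sections $s_0,\dots,s_n$ of an ample line bundle, without common zero, none of which vanishes at these centers. The ratios $s_i/s_j$ lie in $B$, so they satisfy monic equations over $\Omega'$.

Choose a finite $\Gamma$-stable family of tuples $(1:a_1:\dots:a_r)$ with entries in $\Omega'$ which includes:
\begin{itemize}
\item the coefficient tuples of these monic equations;
\item a tuple whose entries generate $K$;
\item for each $P\in\Pi$, a tuple with $c-1$ algebraically independent residues in $\ell(P)$.
\end{itemize}
Let $Y_1$ be the closure of the image of $\spec K$ in the product of $\spec A_0$ with the corresponding projective spaces. Let $\nu\colon Y_1^\nu\to Y_1$ be its normalization. For vertical $R\in\cR$, the ring $R_0$ contains $A_0$ and all entries of the tuples. So it dominates the local ring of a point $y_R\in Y_1$. This point has codimension one, because of the tuples of the third kind.

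Locally on $Y_1$, each $s_i/s_j$ satisfies an equation whose coefficients generate the unit ideal. Its graph in $Y_1\times\PP^1$ is thus finite over $Y_1$, and $s_i/s_j$ defines a morphism $Y_1^\nu\to\PP^1$. At each point of $Y_1^\nu$ one of the $s_i$ therefore divides all the others, so $(s_0:\dots:s_n)$ is a morphism on $Y_1^\nu$. Since $Y\to\PP^n_{A_0}$ is finite and $Y_1^\nu$ is normal, it lifts to a projective birational morphism $Y_1^\nu\to Y$. After pulling back $\DD$, we may assume that $Y=Y_1^\nu$.

\emph{Step 4: the algebra.} For $U\subset Y_1$ open and nonempty, put
\[
\cA_m(U)=\bigcap_{y\in U,\ \operatorname{codim}y=1}A_m\OO_{Y_1,y}.
\]
These intersections commute with localization, so they define a $\Gamma$-stable quasi-coherent algebra $\cA$. For $m\in\omega\cap M$ we have
\[
A_m\OO_{Y_1}\subset\cA_m\subset\nu_*\OO_Y(\DD(m)).
\]
Since $A$ is free at every such $m$ and $\nu$ is finite, $\cA$ is integral over $A\cdot\OO_{Y_1}$. It lies in the normalization of that algebra, so it is of finite type. For vertical $R$ we have $A_m\OO_{Y_1,y_R}\subset R_m$, and for horizontal $R$ we have $A_mK\subset R_m$. Therefore
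\[
A\subset H^0(Y_1,\cA)\subset A(\DD,\cR)=A .
\]
Finally, $Y'=\spec_{Y_1}\cA_0$ is finite over $Y_1$ and isomorphic to it in codimension one. It descends to $k$, and $(Y',\cA)$ is a divisorial presentation.
\end{proof}

\begin{cor}
Let $X$ be a real affine variety of dimension at least two with an effective $\mathbb{S}^1$-action. If $X$ is a surface or is regular in codimension one, then it has a divisorial presentation.
\end{cor}

\begin{proof}
For homogeneous $a,b$ of equal degree we have $a/b=a\tau(b)/(b\tau(b))$. So $A_0\subset\Omega$ has fraction field $K$. All marks which are nonnegative on $A$ are vertical, so rigid primes have $c(\p)=c-1$. For $c=1$ there is nothing more to check. If $X$ is regular in codimension one, a rigid prime has $\dim A/\p\leq c-1=c(\p)$. Then $A/\p$ is concentrated in degree zero, and $\kappa(\p)_0$ is the fraction field of the image of $A_0$.
\end{proof}

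\section{Examples of complexity one}\label{sec:low}

\subsection{A local criterion for properness}
Assume that $Y$ is an affine curve and that all pinches are vertical. This is automatic for anisotropic tori in complexity one, since then $\sigma=0$. A mark $(P,v)$ is \emph{$m$-extremal} if $\langle m,v\rangle=\min\langle m,\Delta_P\rangle$.

\begin{prop}\label{prop:curve}
Under these assumptions, $(\DD,\cR)$ is proper if and only if the following hold for every $m$ in a test set:
\begin{enumerate}[(a)]
\item in each pinch, either all marks or no marks are $m$-extremal;
\item the pinches with $m$-extremal marks have a common homogeneous unit of degree $dm$ for some $d>0$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $A=A(\DD,\cR)$. The ring $A_0$ contains a nonzero ideal of $H^0(Y,\OO_Y)$. So it has finite codimension, and the condition in degree zero always holds. If $\DD(dm)$ is integral and a section $f$ of it vanishes to order $j$ at $P$, then the mark $w=(P,v)$ satisfies
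\begin{equation}\label{eq:value}
w(f\chi^{dm})=j+d\big(\langle m,v\rangle-\min\langle m,\Delta_P\rangle\big).
\end{equation}

Suppose that $A$ is free at $m$. By graded prime avoidance, some $f\in A_{dm}$, with $d>0$ and $\DD(dm)$ integral, vanishes at none of the points carrying marks. Then \eqref{eq:value} and Lemma~\ref{lem:pinch} give (a) and (b).

Conversely, let $u\chi^{dm}$ be as in (b). After taking a power, $\DD(dm)$ is integral, and by \eqref{eq:value} the pinches without $m$-extremal marks impose no condition in degree $dm$. At the points carrying $m$-extremal marks, $u$ generates $\OO_Y(\DD(dm))$. Every global section which agrees with $u$ to high order at these points lies in $A_{dm}$. By the Chinese remainder theorem, such sections have no common zero.
\end{proof}

\subsection{Real surfaces with circle actions}
For $\TT=\mathbb{S}^1$ and $c=1$, write $\Delta_P=[a_P,b_P]$. A mark $(P,v)$ has one of four \emph{types}:
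\[
a_P=v=b_P,\qquad a_P=v<b_P,\qquad a_P<v=b_P,\qquad a_P<v<b_P .
\]
By \eqref{eq:value}, marks of the first three types are visible, while the center of a mark of the last type is a fixed point.

\begin{cor}
The real affine surfaces with an effective $\mathbb{S}^1$-action are exactly those given by data (1)--(3) of Corollary~\ref{cor:DPD} on a smooth affine curve $Y$, such that the marks of each pinch have the same type and no visible mark belongs to two pinches. No condition on linear systems is needed.
\end{cor}

\begin{proof}
The condition on types is condition (a) of Proposition~\ref{prop:curve} for $m=\pm1$. If no visible mark belongs to two pinches, then the pinches with $m$-extremal marks involve disjoint sets of points, and (b) follows by approximation. Conversely, the datum constructed in Theorem~\ref{thm:main} has only one pinch at each associated prime $\p$ of height one, namely $A_{(\p)}$.
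\end{proof}

\begin{example}[Gluing two parallels of a cylinder]
Let $Y=\spec\CC[s]$ with its usual real structure, and let $D=0$ and $h=1$. The normal surface is $\mathbb{A}^1_\RR\times\mathbb{S}^1$. For $\lambda\in\CC$ with $|\lambda|=1$, the modules
\[
R_m=\{f\in\OO_{Y,0}\cap\OO_{Y,1}\mid f(1)=\lambda^mf(0)\}
\]
form a simple $\tau$-stable pinch. In the resulting seminormal surface $X_\lambda$, two orbits are identified through a rotation. In Theorem~\ref{thm:iso}, $f(1)$ must be constant and $\psi$ must be $s\mapsto s$ or $s\mapsto1-s$. So $X_\lambda$ and $X_\mu$ are equivariantly isomorphic if and only if $\mu=\lambda^{\pm1}$. All these surfaces have the same normalization and the same algebraic quotient.
\end{example}

\begin{example}[An interior mark]\label{ex:plane}
On the same curve take $D=0$ and $h=s$, so that $\Delta_0=[0,1]$. Then $A(\DD)=\CC[a,b]$ with $a=\chi$ and $b=s\chi^{-1}$. This is the real plane with its rotation action. The mark $w=(0,1/2)$ is half the order of vanishing at the origin. For every $q\geq1$, the pinch
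\[
R=\CC[(a/b)^{\pm q}]+I_w(1)
\]
cuts out the algebra $\CC+(a,b)^2$. So the pinches of a minimal datum need not be unique outside the $S_2$ case, although their traces are.
\end{example}

\section{A higher dimensional example}\label{sec:high}

Let $Y$ be the blow-up of the origin in $\spec\CC[x,y]$, with its usual real structure and exceptional curve $E$. Take $D=-E$ and $h=1$. Then
\[
\DD=[-1,1]\otimes E,\qquad A(\DD)=\bigoplus_{m\in\ZZ}(x,y)^{|m|}\chi^m .
\]
The marks $w_+=(E,-1)$ and $w_-=(E,1)$ are conjugate. They are visible, since the quotients of $A(\DD)$ by their centers are the polynomial rings $\CC[x\chi,y\chi]$ and $\CC[x\chi^{-1},y\chi^{-1}]$. We have $\kappa(w_+)=\CC(z)[\xi^{\pm1}]$, where $z=y/x$ and $\xi=x\chi$.

For a non-constant $g\in\CC(z)$, let $R^+$ be the preimage of $\CC(g)[\xi^{\pm1}]$ in $B_{w_+}$. It is a simple pinch. Let $R^-$ be its conjugate and let $A=A(\DD,\{R^+,R^-\})$. Write $f_m$ for the homogeneous part of degree $m$ of a polynomial $f$. Then
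\[
A_0=\CC[x,y],\qquad A_m=\{f\in(x,y)^m\mid f_m(1,z)\in\CC(g)\},\qquad A_{-m}=\tau^*A_m\qquad(m>0).
\]

Properness is now a real restriction. For $g=z+1/z$, the only polynomials in $\CC(g)$ are the constants. So every $A_m$ with $m>0$ has the base point $z=\infty$ on $E$, and $A$ is not Noetherian by Proposition~\ref{prop:fg}. Another choice of $g$ gives the threefold announced in the introduction.

\begin{thm}
For $g=z(i-z)$, these data define a seminormal $S_2$ real affine threefold with an effective $\mathbb{S}^1$-action which has no divisorial presentation.
\end{thm}

\begin{proof}
We have $A_0=H^0(Y,\OO_Y)$, and the elements $x^2$ and $y(ix-y)$ of $A_2$ generate $\OO_Y(-2E)$. By Corollary~\ref{cor:DPD} we obtain a real affine threefold. By Theorem~\ref{thm:S2} it is seminormal and $S_2$. Moreover, $\Ab/A$ has exactly two associated primes $\p_\pm$, and $A_{(\p_\pm)}=R^\pm$.

The rings $\Omega_{\p_+}$ and $\Omega_{\p_-}$ are the preimages in $\OO_{Y,E}$ of the subfields $\CC(z(i-z))$ and $\CC(z(-i-z))$ of $\CC(E)=\CC(z)$. So both primes are rigid, with $c(\p_\pm)=1$. These subfields are the fixed fields of the involutions $z\mapsto i-z$ and $z\mapsto-i-z$. Their intersection is fixed by the translation $z\mapsto z+2i$, so it equals $\CC$. The image of $\Omega=\Omega_{\p_+}\cap\Omega_{\p_-}$ in $\kappa(\p_+)_0=\CC(g)$ is therefore $\CC$, and the criterion of Theorem~\ref{thm:base} fails.
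\end{proof}

Geometrically, the two ends of the segment $[-1,1]$ require the curve $E$ to be folded in two ways which have no common finite quotient. This is why pinches are attached to points of the polyhedra and not to the base alone.

\end{document}
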